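\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The log term in polynomial circular domains]{The log term in the Bergman and Szeg\H o kernels in polynomial circular domains in $\bC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strictly pseudoconvex domains $D=\{p<1\}\subset\bC^n$, where $p$ is a positive bihomogeneous polynomial. We prove Ramadanov's conjecture for all such domains, in every dimension and degree: if the log term in the Bergman kernel vanishes to infinite order at the boundary, then $D$ is a linear image of the ball. It suffices, in fact, that the log term continue analytically to $\overline D\setminus\{0\}$. The same holds for the Szeg\H o kernel, which proves the Lu--Tian conjecture for all metrics on $\bP^{n-1}$ induced by projective embeddings. For the disk bundle of an induced metric on an arbitrary projective manifold, we show that the same hypothesis forces the manifold to be rational. The proofs rest on a quadrature identity on the Segre varieties.
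\end{abstract}

\maketitle

\section{Introduction}

Let $D=\{\rho>0\}\subset\bC^n$, $n\geq2$, be a bounded strictly pseudoconvex domain with smooth boundary $M$. By the work of Fefferman \cite{F74} and Boutet de Monvel--Sj\"ostrand \cite{BS76}, its Bergman and Szeg\H o kernels on the diagonal have the form
$$
K_B=\frac{\phi_B}{\rho^{n+1}}+\psi_B\log\rho,\qquad K_S=\frac{\phi_S}{\rho^{n}}+\psi_S\log\rho,
$$
with coefficients in $C^\infty(\overline D)$. The log terms $\psi_B,\psi_S$ are determined to infinite order along $M$, and they are absent for the unit ball $\bB^n$. Ramadanov \cite{R81} conjectured that the infinite order vanishing of $\psi_B$ characterizes the ball. (If $D$ has topology, the expected conclusion is that $M$ is locally spherical.)

In $\bC^2$ this is a local matter. The first two Taylor coefficients of $\psi_B$ detect Cartan's tensor, as shown by Burns and Graham \cite{G87} and by Boutet de Monvel \cite{BdM88}. Under global hypotheses the first coefficient suffices. This was proved for complete Reinhardt domains by Nakazawa \cite{N94}, and for domains with transverse symmetry by Ebenfelt \cite{E18}; see \cite{CE19}, \cite{GKLS26} for later developments.

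For $n\geq3$ no local argument can succeed. Engli\v s and Zhang \cite{EZ10} found nonspherical circle bundles over compact Hermitian symmetric spaces without log terms, so any proof must use global properties of the domain. The conjecture is open even for complete circular domains. There it is closely related to a conjecture of Lu and Tian \cite{LT04}: {\it if the Szeg\H o kernel of the circle bundle of a positively curved metric on $\mathcal O(1)\to\bP^{m}$, with respect to the natural surface element, has no log term, then the metric is Fubini--Study up to an automorphism.} Lu and Tian proved this for $m=1$, and for metrics close to the Fubini--Study metric. The other positive results in higher dimension that we know of concern perturbations of symmetric models (\cite{H93}, \cite{LPZ26}, \cite{LS26}) or a particular family of metrics on $\bP^2$ \cite{U14}.

In this paper, we shall prove both conjectures for polynomial data, with no smallness assumption and no symmetry beyond the circle action. By a {\it polynomial circular domain} we mean a domain
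$$
D=\{Z\in\bC^n\colon p(Z,\bar Z)<1\},
$$
where $p$ is a real polynomial, homogeneous of bidegree $(d,d)$ and positive away from the origin. By \cite{T90}, \cite{C99}, \cite{Z98}, every smooth strictly pseudoconvex complete circular domain is a $C^\infty$-limit of such domains. We shall say that a log term is {\it extendable} if it agrees to infinite order along $M$ with a function that is real-analytic in a neighborhood of $\overline D\setminus\{0\}$. A log term that vanishes to infinite order on $M$ is of course extendable. Our main result is as follows.

\begin{theorem}\label{T:Berg}
Let $D=\{p<1\}\subset\bC^n$, $n\geq 2$, be a strictly pseudoconvex polynomial circular domain. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\psi_B$ vanishes to infinite order on a nonempty open subset of $M$;
\item $\psi_B$ is extendable;
\item $p$ is the $d$th power of a positive definite Hermitian form, i.e., $D$ is a linear image of $\bB^n$.
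\end{enumerate}
\end{theorem}

The Szeg\H o kernel depends on a surface element. Put $m=n-1$, and let $\omega=\frac{i}{2d}\partial\bar\partial\log p$ be the associated K\"ahler form on $\bP^m$. The {\it natural} surface element is $\omega^m\wedge d\vartheta$, where $\vartheta$ is the angle of the circle action. The {\it invariant} one (\cite{HKN93}, \cite{E18}) is given by $\sigma\wedge d\rho=\pm J(\rho)^{1/(n+1)}dV$, where $J$ is Fefferman's Monge--Amp\`ere operator.

\begin{theorem}\label{T:Sz}
Let $D$ be as in Theorem $\ref{T:Berg}$, and give $M$ the natural, the invariant, or the Euclidean surface element. If $\psi_S$ vanishes to infinite order on a nonempty open subset of $M$, or if $\psi_S$ is extendable, then $D$ is a linear image of $\bB^n$. In particular, the Lu--Tian conjecture holds for every metric on $\bP^m$ that has a multiple induced by a holomorphic embedding into a Fubini--Study space.
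\end{theorem}

Both theorems follow from a result on disk bundles. Let $X$ be a compact connected complex manifold of dimension $m\geq 1$, and let $L\to X$ be a line bundle with a positively curved metric, written locally as $e^{-\varphi}$. We call the metric {\it polynomial} if, for some $d\geq1$,
\beq\label{poly}
e^{d\varphi(y)}=p(y,\bar y),\qquad p(y,\bar x)=\sum c_{\alpha\beta}s_\alpha(y)\overline{s_\beta(x)},
\eeq
where $s_\alpha\in H^0(X,L^d)$ and $(c_{\alpha\beta})$ is Hermitian, not necessarily definite. For $x\in X$, Calabi's diastasis \cite{C53},
$$
\tau_x(y):=\frac1d\log\frac{p(x,\bar x)\,p(y,\bar y)}{|p(y,\bar x)|^2},
$$
is a strictly plurisubharmonic exhaustion of the connected manifold $U_x:=\{y\in X\colon p(y,\bar x)\neq0\}$. Let $D\subset L^*$ be the unit disk bundle. Its Bergman kernel is that of the holomorphic forms of top degree, and in the definition of extendability the origin is replaced by the zero section.

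\begin{theorem}\label{T:bundle}
Let $L\to X$ carry a positively curved polynomial metric. Assume that the log term of the Bergman kernel of $D$, or that of the Szeg\H o kernel for the natural surface element, is extendable. Then:
\begin{enumerate}[{\rm (a)}]
\item for every $x\in X$, the only critical point of $\tau_x$ is $x$, and $U_x$ is diffeomorphic to $\bR^{2m}$;
\item the metric has a representation \eqref{poly} with $d=1$;
\item $X$ is a rational variety.
\end{enumerate}
\end{theorem}

In the Bergman case one cannot replace ``rational'' by ``homogeneous'': Lu and Shi \cite[Appendix A]{LS26} give a polynomial metric without log term on the blow-up of $\bP^m$ at a point. We record two consequences. The first determines all homogeneous hypersurface singularities whose links have no log term.

\begin{corollary}\label{C:link}
Let $P$ be a homogeneous polynomial of degree at least two on $\bC^{n+1}$, $n\geq2$, with an isolated critical point at $0$. The Bergman kernel of $\{P=0\}\cap\bB^{n+1}$ has no log term if and only if $P$ is a multiple of $z_0^2+\dots+z_n^2$ in suitable unitary coordinates.
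\end{corollary}

The second concerns the coefficients $a_j$ of the Tian--Yau--Zelditch expansion. For real-analytic metrics they satisfy $|a_j|\leq C^{j+1}j!$; see \cite{RSV20}.

\begin{corollary}\label{C:div}
Consider a positively curved polynomial metric, either on $\mathcal O(1)\to\bP^m$ and not Fubini--Study up to an automorphism, or on a line bundle over a nonrational manifold. Then there is $c>0$ such that $\sup_X|a_j|\geq c^jj!$ for infinitely many $j$.
\end{corollary}

Let us indicate the method and its scope. We first exchange the roles of kernel and weight in the asymptotic reproducing formula. This symmetry is in the spirit of Kashiwara's description of the Bergman kernel as a microlocal inverse \cite{K77}, and of the dual star product in \cite{KS01}. When the log term is extendable, the Borel transform of the new formula is an exact quadrature identity (cf.\ \cite{S82} for the planar theory) on the sublevel sets of $\tau_x$. We then test this identity against functions with a pole of high order at the boundary, and find that the sublevel sets can never reach a critical point. The polynomial hypothesis supplies the global continuation of the Segre varieties. We do not settle the conjectures for arbitrary smooth circular domains.

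In Section \ref{S:log}, we express the log term through the expansion of the Bergman densities. Section \ref{S:quad} contains the quadrature identity, and Section \ref{S:crit} the exclusion of critical points. The results stated above are proved in Section \ref{S:proof}.

\section{The log term on disk bundles}\label{S:log}

Throughout, $L\to X$ carries a positively curved polynomial metric, and $\omega=\frac i2\partial\bar\partial\varphi$. In local coordinates $(y,\lambda)$ on $L^*$ we have
$$
D=\{N<1\},\qquad N:=|\lambda|^2e^{\varphi(y)}.
$$
We write $dV$ for Lebesgue measure in the coordinates $y$. A polynomial circular domain, blown up at the origin, is such a disk bundle with $X=\bP^m$, $L=\mathcal O(1)$ and $N=p^{1/d}$. Blowing up does not change the Bergman space of top degree forms or the Hardy space.

We treat two cases together.
\begin{itemize}
\item[(B)] For the Bergman kernel, put $E=K_X$, $f=1$, and $\kappa=m+1$.
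\item[(S)] For the Szeg\H o kernel of a positive, real-analytic, circle invariant surface element $f(y)\,dV\wedge d\arg\lambda$, let $E$ be trivial and put $\kappa=m$.
\end{itemize}
In both cases $\int_X|s|^2e^{-k\varphi}f\,dV$ is a Hilbert norm (squared) on $H^0(X,E\otimes L^k)$, and
$$
\langle r,a\rangle:=r\bar a/f
$$
is a Hermitian metric on $F:=K_X\otimes E^{-1}$. For an orthonormal basis $\{s_i\}$ of $H^0(X,E\otimes L^k)$, let $\beta_k:=\sum|s_i|^2e^{-k\varphi}f\,dV$. By \cite{C99}, \cite{Z98}, \cite{BBS08}, there is a uniform asymptotic expansion
\beq\label{TYZ}
\beta_k\sim\Big(\frac k\pi\Big)^m\sum_{j\geq0}\mu_jk^{-j},\qquad \mu_0=\frac{\omega^m}{m!}.
\eeq
The real $(m,m)$-forms $\mu_j$ are computed locally from $\varphi$ and $f$ by \eqref{BBS} below. In particular they are real-analytic.

The next proposition is a version of the correspondence of Lu and Tian \cite{LT04}; see also \cite{EXX26}, \cite{PS26}.

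\begin{proposition}\label{P:W}
Let $\psi$ be the log term in case {\rm (B)} or {\rm (S)}. If $\psi$ vanishes to infinite order on a nonempty open subset of $M$, then it does so on all of $M$. If $\psi$ is extendable, then there is a family $W(s)$ of real $(m,m)$-forms on $X$, jointly real-analytic in a neighborhood of $(-\infty,0]\times X$, such that
\beq\label{W}
\partial_s^jW(0)=\mu_j,\qquad j=0,1,2,\ldots.
\eeq
\end{proposition}

\begin{proof}
Put $s=\log N$. Decomposing into Fourier series in the fibers, we find that the kernel on the diagonal equals
$$
\gamma\sum_{k\geq0}k^{\kappa-m}\,\frac{\beta_k}{\mu_0}\,e^{ks},
$$
where $0^0=1$. Here $\gamma$ is a positive, real-analytic, circle invariant volume form in case (B), and such a function in case (S), defined off the zero section. For an integer $i\geq0$, the sum $\sum_{k\geq1}k^ie^{ks}$ is meromorphic at $s=0$. For $i\geq1$,
$$
\sum_{k\geq1}k^{-i}e^{ks}=-\frac{s^{i-1}}{(i-1)!}\log(-s)+(\text{a function holomorphic at }0).
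$$
Coefficients that are $O(k^{-i-2})$ give a sum of class $C^i$ up to $s=0$. By \eqref{TYZ}, the Taylor series of $-\pi^m\psi\mu_0/\gamma$ at $s=0$ is therefore
$$
\sum_{j>\kappa}\mu_j\frac{s^{j-\kappa-1}}{(j-\kappa-1)!}.
$$
The first assertion follows, since the $\mu_j$ are real-analytic. If $\psi$ is extendable, then its extension is circle invariant, because its Taylor series along $M$ is. We obtain $W$ by integrating the extension of $-\pi^m\psi\mu_0/\gamma$ in $s$, $\kappa+1$ times, with initial values $\mu_0,\dots,\mu_\kappa$.
\end{proof}

If the log term vanishes, then $W(s)=\sum_{j\leq\kappa}\mu_js^j/j!$.

\section{A quadrature identity on the Segre varieties}\label{S:quad}

We denote the polarizations of $\varphi$ and $f$ by $\varphi(y,\zeta)$ and $f(y,\zeta)$; they are holomorphic for $\zeta$ near $\bar y$. Fix $x\in X$ and a frame of $F$ at $x$. Then
$$
a(y):=f(y,\bar x)
$$
is a germ of a holomorphic section of $F$ at $x$, with $a(x)\neq0$. In case (B), $a=1$. Note the sign of $k$ in the following formula.

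\begin{proposition}\label{P:swap}
Let $r$ be a holomorphic section of $F$ near $x$, and let $B$ be a sufficiently small neighborhood of $x$. Then
\beq\label{swap}
\sum_{j\geq0}(-k)^{-j}\Big(\frac k\pi\Big)^m\int_Be^{-k\tau_x}\langle r,a\rangle\,\mu_j=\langle r,a\rangle(x)
\eeq
as formal series in $1/k$, where each integral is replaced by its asymptotic expansion as $k\to+\infty$.
\end{proposition}

\begin{proof}
Write $\mu_j=b_j(y,\bar y)f\,dV$ and $b(y,\zeta;k)=\sum b_j(y,\zeta)k^{-j}$. The $b_j$ do not depend on the frame of $L$, which we choose so that $\varphi=\tau_x$ near $x$. Then $\varphi(x,\zeta)=\varphi(y,\bar x)=0$. For $z,y$ near $x$, put
$$
\theta(z,y,\zeta):=\int_0^1\varphi_y\big(uz+(1-u)y,\zeta\big)\,du.
$$
This vector is symmetric in $z,y$, and $\varphi(z,\zeta)-\varphi(y,\zeta)=(z-y)\cdot\theta$. Since $\omega>0$, we may use $(z,y,\theta)$ as coordinates in place of $(z,y,\zeta)$. Berman, Berndtsson and Sj\"ostrand \cite[Section 2]{BBS08} show that the coefficients in \eqref{TYZ} are determined by the identity of formal series
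\beq\label{BBS}
e^{\partial_y\cdot\partial_\theta/k}g\,\big|_{y=z}=1,\qquad g(z,y,\theta;k):=\frac{b(z,\zeta;k)f(y,\zeta)}{\det\theta_\zeta}.
\eeq
The left side is a function of $(z,\theta)$, and we apply $e^{-\partial_z\cdot\partial_\theta/k}$ to it. Differentiation in $z$ after restriction to $y=z$ amounts to applying $\partial_z+\partial_y$ before restriction. Hence $e^{-\partial_z\cdot\partial_\theta/k}g|_{y=z}=1$. Interchanging $z$ and $y$, and replacing $k$ by $-k$, we obtain
$$
e^{\partial_y\cdot\partial_\theta/k}\tilde g\,\big|_{y=z}=1,\qquad \tilde g:=\frac{f(z,\zeta)\,b(y,\zeta;-k)}{\det\theta_\zeta}.
$$
By the Leibniz rule,
\beq\label{Leib}
e^{\partial_y\cdot\partial_\theta/k}\big(r(y)\tilde g\big)\big|_{y=z}=\sum_\alpha\frac{\partial^\alpha r(z)}{\alpha!\,k^{|\alpha|}}\,\partial_\theta^\alpha(1)=r(z).
\eeq
Now set $z=x$ and $\zeta=\bar y$. Then $\tau_x(y)=(y-x)\cdot\theta$, the vector $\theta$ vanishes at $y=x$, and $\det\theta_\zeta\,dV$ is a constant multiple of $d\theta\wedge dy$. The stationary phase formula for the quadratic form $(y-x)\cdot\theta$, which is positive and nondegenerate on this contour, gives
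$$
\Big(\frac k\pi\Big)^m\int_Be^{-k\tau_x}h(y,\theta)\det\theta_\zeta\,dV\sim\big(e^{\partial_y\cdot\partial_\theta/k}h\big)(x,0)
$$
for every holomorphic $h$. We apply this termwise to $h=r\tilde g$. Since $f(x,\bar y)=\overline{a(y)}$ and $\langle r,a\rangle(x)=r(x)$, \eqref{Leib} yields \eqref{swap}.
\end{proof}

Choose a point $\xi=(x,\lambda_0)\in M$. Its Segre variety is
$$
\{(y,\lambda)\in L^*\colon(\lambda\bar\lambda_0)^d\,p(y,\bar x)=1\},
$$
and we let $S$ be the connected component containing $\xi$. The projection $S\to U_x$ is a finite unramified covering. We use it to pull back $F$, $W$ and $a$, without changing notation. The pullback of $\tau_x$ is
$$
\tau:=\log N|_S.
$$
This is a real-analytic, strictly plurisubharmonic exhaustion of $S$, with a nondegenerate local minimum $\tau(\xi)=0$. For $0<t\leq\infty$, let $B_t$ be the component of $\{\tau<t\}$ containing $\xi$.

\begin{theorem}\label{T:quad}
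Assume that the log term is extendable, and that $B_{t_0}$ contains no critical point of $\tau$ other than $\xi$. Assume also that $a$ continues holomorphically to $B_{t_0}$. Then, for every holomorphic section $r$ of $F$ over $B_{t_0}$,
\beq\label{quad}
\int_{B_t}\langle r,a\rangle\,W(\tau-t)=\frac{(\pi t)^m}{m!}\,\langle r,a\rangle(\xi),\qquad0<t<t_0.
\eeq
\end{theorem}

\begin{proof}
For $t<t_0$ we have $B_t=B_{t_0}\cap\{\tau<t\}$, since any other component of this set would contain a local minimum of $\tau$. Thus $\tau\colon B_{t_0}\setminus\{\xi\}\to(0,t_0)$ is a proper real-analytic submersion. It follows that the left side $V(t)$ of \eqref{quad} is real-analytic on $(0,t_0)$.

By the analytic Morse lemma, $\tau=|u|^2$ in suitable real coordinates near $\xi$. For small $t$ we then have $V(t)=t^m\int_{|u|<1}h(\sqrt t\,u,t)\,du$ with $h$ real-analytic. Odd powers of $\sqrt t$ integrate to zero, so $V$ is a convergent power series in $t$.

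For small $\epsilon>0$, Fubini's theorem gives
$$
k\int_0^\epsilon e^{-kt}V(t)\,dt=\int_{B_\epsilon}\langle r,a\rangle\;k\int_\tau^\epsilon e^{-kt}W(\tau-t)\,dt.
$$
Expand $W$ by Taylor's formula, using \eqref{W}, and note that
$$
k\int_\tau^\infty e^{-kt}\frac{(\tau-t)^j}{j!}\,dt=(-k)^{-j}e^{-k\tau}.
$$
By Proposition \ref{P:swap},
$$
\int_0^\epsilon e^{-kt}V(t)\,dt=\pi^mk^{-m-1}\langle r,a\rangle(\xi)+O(k^{-\infty}).
$$
Watson's lemma now identifies all Taylor coefficients of $V$ at $0$. This proves \eqref{quad} for small $t$, and hence on $(0,t_0)$.
\end{proof}

We shall call $f$ {\it admissible} if there is an integer $\mathsf e\geq1$ such that, for every $\xi\in M$, the germ $a^{\mathsf e}$ continues to a holomorphic section $A$ of $F^{\mathsf e}$ over $S$.

\begin{proposition}\label{P:adm}
The weights $f$ arising in Theorems $\ref{T:Berg}$--$\ref{T:bundle}$ are admissible.
\end{proposition}

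\begin{proof}
Case (B) is trivial. For the natural surface element, $a$ is a constant multiple of $\det(\partial_y\partial_{\bar x}\log p(y,\bar x))$, which is a holomorphic section of $K_X$ over $U_x$.

In $\bC^n$, write $Z=\lambda(1,y)$. The invariant and Euclidean surface elements have $f=c\,e^{-n\varphi}G^{1/\mathsf e}|_M$, where $(G,\mathsf e)=(J(1-p),n+1)$ and $(G,\mathsf e)=(|\nabla p|^2,2)$, respectively. In both cases $G$ is a circle invariant polynomial. On $S$ near $\xi$ we have $e^{-\varphi(y,\bar x)}=\lambda\bar\lambda_0$. Hence $(a\,dy)^{\mathsf e}$ is a constant multiple of $G(Z,\bar\xi)(\lambda^ndy)^{\mathsf e}$. This is holomorphic on $S$, because $\lambda^ndy$ is the contraction of $dZ_1\wedge\dots\wedge dZ_n$ with the Euler vector field.
\end{proof}

\section{Critical points of the diastasis}\label{S:crit}

In this section we assume that the log term is extendable and that $f$ is admissible. We begin with an elementary positivity statement.

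\begin{proposition}\label{P:pos}
Let $b\in\bR$ and $0<c_1<1$. For all sufficiently large integers $\ell$ and all $c\in[c_1,1)$,
$$
G_\ell(c):=\int_{-\phi_0}^{\phi_0}e^{i\ell\phi}(\cos\phi-c)^{\ell-b}\,d\phi>0,\qquad\phi_0:=\arccos c.
$$
\end{proposition}

\begin{proof}
The integral is real by symmetry. With $\zeta=e^{i\phi}$ and $s=\sin\phi_0$, we have $2\zeta(\cos\phi-c)=(\zeta-c)^2+s^2$. Hence
$$
G_\ell(c)=\frac1i\int\zeta^{b-1}\Big(\frac{(\zeta-c)^2+s^2}2\Big)^{\ell-b}d\zeta,
$$
taken along the arc from $c-is$ to $c+is$, with the branches that are positive on $[c,1]$. For $\ell>b$ we may replace the arc by the chord $\zeta=c+isu$. This gives
$$
G_\ell(c)=s\Big(\frac{s^2}2\Big)^{\ell-b}\int_{-1}^1(c+isu)^{b-1}(1-u^2)^{\ell-b}\,du.
$$
Normalized to have mass one, the measure $(1-u^2)^{\ell-b}du$ concentrates at $0$ as $\ell\to\infty$. The mean of $(c+isu)^{b-1}$ therefore tends to $c^{b-1}>0$, uniformly for $c\in[c_1,1]$.
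\end{proof}

The following is the main step. No nondegeneracy of the critical points is assumed.

\begin{proposition}\label{P:crit}
Let $t_0<\infty$ satisfy the hypotheses of Theorem $\ref{T:quad}$, and put $B=B_{t_0}$. Then $\tau$ has no critical point on $\partial B$.
\end{proposition}

\begin{proof}
Suppose there is one. In suitable holomorphic coordinates centered there,
$$
\tau=t_0+H(y)+O(|y|^3),\qquad H(y)=|y|^2-2\re q(y),
$$
where $q$ is a holomorphic quadratic form. Choose $R>0$ so small that
\beq\label{support}
2\re q(y)\geq\tfrac12|y|^2+t_0-\tau(y),\qquad|y|<2R.
\eeq
Let $\chi$ be a cutoff function supported in $\{|y|<2R\}$ and equal to $1$ for $|y|\leq R$. Let $\ell$ be a positive integer. By \eqref{support}, $q^{-\ell}\bar\partial\chi$ is a smooth $\bar\partial$-closed form on the Stein manifold $\{\tau<t_0+R^2/4\}$. It thus equals $\bar\partial w$ for a smooth function $w$, which is bounded on $\overline B$. The function $u:=\chi q^{-\ell}-w$ is holomorphic on $B$. Applying \eqref{quad} to $r=ua$, we see that
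\beq\label{bdd}
I(t):=\int_{B_t}\chi\,q^{-\ell}\,\langle a,a\rangle\,W(\tau-t)\quad\text{remains bounded as }t\uparrow t_0.
\eeq
We shall contradict this for large $\ell$. Two facts will be used. First, in a local frame $\langle a,a\rangle$ is a positive smooth multiple of $|A|^{2/\mathsf e}$, where $A\not\equiv0$ is holomorphic near $y=0$. Second, $W(\tau-t)$ is close to the positive form $\mu_0$ when $y$ and $t_0-t$ are small.

\smallskip
\noindent{\it Case 1: $H\geq0$.} Then $|q(y)|\leq|y|^2/2$, whereas $2\re q>|y|^2-O(|y|^3)$ on $B$. Hence $q=\frac12|y|^2(1+o(1))$ as $y\to0$ in $B$. For each $\ell$, we therefore have $\re q^{-\ell}\geq|y|^{-2\ell}$ on $B$ near $0$. By monotone convergence, \eqref{bdd} implies that $|y|^{-2\ell}|A|^{2/\mathsf e}$ is integrable on $B$ near $0$, for every $\ell$.

The set $B\setminus\{A=0\}$ is semianalytic and has $0$ in its closure. By the curve selection lemma (see \cite{BM88}), there is a real-analytic arc $\gamma$ with $\gamma(0)=0$ that lies in this set for small $s>0$. For some integer $K\geq1$, both $t_0-\tau(\gamma(s))$ and $|A(\gamma(s))|$ are at least $s^K$ for small $s$. The ball of radius $s^{K+1}$ about $\gamma(s)$ then lies in $B$, and on it $|A|\geq s^K/2$ and $|y|\leq Cs$. The integral over this ball is at least a positive constant times
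$$
s^{2m(K+1)+2K/\mathsf e-2\ell}.
$$
For large $\ell$ this is unbounded as $s\to0$, a contradiction.

\smallskip
\noindent{\it Case 2: $H$ takes a negative value.} If $H(v)<0$, then the points $sv$, for small $s>0$, lie in a single component of $\{\tau<t_0\}$. This component is locally constant in $v$. Let $\Gamma$ be the set of $v$ for which it is $B$. Thus $\Gamma$ is a union of components of the open cone $\{H<0\}$.

We claim that $\Gamma\neq\emptyset$. Fix $v$ with $H(v)<0$. For small $\delta>0$ and all $y$ near $0$, the function $s\mapsto\tau(y+sv)$ is strictly concave on $[-\delta,\delta]$. It therefore decreases as $s$ moves from $0$ to one of the endpoints. If $y\in B$, it follows that one of the points $y\pm\delta v$ lies in $B$. Letting $y\to0$ in $B$, we find that one of $\pm\delta v$, say $\delta v$, lies in $\overline B$. Since $\tau(sv)<t_0$ for $0<s\leq\delta$, this whole segment lies in $B$. Hence $v\in\Gamma$.

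Let $A_0$ be the lowest nonzero homogeneous term of $A$, and let $\mathsf e\nu$ be its degree. Put $b=m+\nu$, and take $\ell>b$. In \eqref{bdd}, set $t=t_0-\epsilon^2$ and $y=\epsilon v$. The characteristic function of the rescaled domain converges almost everywhere to that of $\Gamma\cap\{H<-1\}$. On the rescaled domain, \eqref{support} gives $2\re q(v)\geq1+|v|^2/2$. After division by $\epsilon^{2(b-\ell)}$, the integrand is thus bounded by the integrable function $C|v|^{2\nu}(1+|v|^2)^{-\ell}$. By dominated convergence, $\epsilon^{2(\ell-b)}I(t_0-\epsilon^2)$ tends to a positive multiple of
$$
I_0:=\int_{\Gamma\cap\{H<-1\}}q(v)^{-\ell}\,|A_0(v)|^{2/\mathsf e}\,dV(v).
$$
By \eqref{bdd}, we must have $I_0=0$.

We compute $I_0$ by integrating first over each complex line through the origin. A line that meets $\Gamma$ can be parametrized as $v=\varrho e^{i\phi/2}v_0$, where $|v_0|=1$ and $q(v_0)=1/(2c)>0$. On it,
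$$
H=\varrho^2\Big(1-\frac{\cos\phi}c\Big),\qquad c_1\leq c<1,\qquad c_1:=\Big(2\max_{|v|=1}|q(v)|\Big)^{-1}.
$$
The line meets $\{H<0\}$ in two opposite sectors, and each sector either lies in $\Gamma$ or is disjoint from it. The radial integral is
$$
\int_{\varrho^2>c/(\cos\phi-c)}\varrho^{2(b-\ell)-1}\,d\varrho=\frac1{2(\ell-b)}\Big(\frac{\cos\phi-c}c\Big)^{\ell-b}.
$$
Each sector in $\Gamma$ therefore contributes a positive multiple of $|A_0(v_0)|^{2/\mathsf e}G_\ell(c)$. For large $\ell$, Proposition \ref{P:pos} shows that all these contributions are nonnegative, and positive when $A_0(v_0)\neq0$. Since $\Gamma$ is open and nonempty, $I_0>0$. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{T:crit}
If the log term is extendable and $f$ is admissible, then $\xi$ is the only critical point of $\tau$ on $S$.
\end{theorem}

\begin{proof}
Let $t_0$ be the supremum of all $t$ such that $B_t$ contains no critical point other than $\xi$, and $a$ continues holomorphically to $B_t$. Then $t_0>0$. Since $B_{t_0}=\bigcup_{t<t_0}B_t$, the set $B:=B_{t_0}$ has the same two properties. As $B_\infty=S$, we must show that $t_0=\infty$.

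Suppose that $t_0<\infty$. By Proposition \ref{P:crit}, $B$ has smooth strictly pseudoconvex boundary. For $t$ slightly larger than $t_0$, the set $B_t$ is obtained from $B$ by adding a thin collar without critical points. We thus obtain a contradiction if $a$ continues across $\partial B$. This is automatic when $\mathsf e=1$, and in particular for the Bergman kernel and the natural surface element.

In general we argue as follows. For $t$ slightly larger than $t_0$, the manifold $B_t$ is Stein and contractible, so we may trivialize $F$ holomorphically near $\overline B$. The function $a$ is bounded on $B$, because $a^{\mathsf e}=A$. Letting $t\uparrow t_0$ in \eqref{quad}, we obtain
$$
\int_Br\bar a\,\Theta=C\,r(\xi)
$$
for all square integrable holomorphic $r$. Here $C$ is a constant, and the real form $\Theta=W(\tau-t_0)/f$ is smooth on $\overline B$ and positive near $\partial B$. Choose a positive smooth volume form $\Theta'$ on $\overline B$ that equals $\Theta$ near $\partial B$. By the mean value property, evaluation at $\xi$ is given by integration against a test function. Hence there is $\eta\in C_c^\infty(B)$ with
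$$
\int_Br\bar a\,\Theta'=\int_Br\bar\eta\,\Theta'
$$
for all such $r$. In other words, $a$ is the Bergman projection of $\eta$ in $L^2(B,\Theta')$. By Kohn's theorem \cite{FK72}, the Bergman projection of a smooth strictly pseudoconvex domain in a Hermitian manifold preserves $C^\infty(\overline B)$. Thus $a\in C^\infty(\overline B)$.

At each boundary point, the Taylor series of $a$ is now a formal holomorphic $\mathsf e$th root of $A$. By Artin's theorem \cite{A68}, $A$ has a convergent $\mathsf e$th root there. On $B$ near the point, this root differs from $a$ by a constant root of unity. Hence $a$ continues across $\partial B$, as required.
\end{proof}

\section{Proofs of the main results}\label{S:proof}

\noindent{\it Proof of Theorem $\ref{T:bundle}$.} We shall prove the conclusions for any admissible $f$ with extendable log term. By Proposition \ref{P:adm}, this includes the cases stated.

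Every preimage of $x$ under the covering $S\to U_x$ is a critical point of $\tau$. By Theorem \ref{T:crit}, the covering has one sheet, and $x$ is the only critical point of $\tau_x$. An exhaustion whose only critical point is a nondegenerate minimum identifies $U_x$ with $\bR^{2m}$, by Morse theory. This proves (a).

Since $S$ is a graph over $U_x$, the function $1/(\lambda\bar\lambda_0)$ defines a holomorphic section of $L$ over $U_x$. It continues the germ $e^{\varphi(y,\bar x)}$, and its $d$th power is $p(y,\bar x)$. It is therefore locally bounded on $X$, and extends to a section over $X$. Let $\{s_\alpha\}$ be a basis of $H^0(X,L)$. For $x,y$ near a fixed point, we can then write
$$
e^{\varphi(y,\bar x)}=\sum_\alpha s_\alpha(y)\overline{h_\alpha(x)}.
$$
The left side is Hermitian symmetric, so $\sum_\alpha\overline{s_\alpha(y)}\,h_\alpha$ is the restriction of a global section for each $y$. Since the $s_\alpha$ are linearly independent, the same is true of each $h_\alpha$. This gives \eqref{poly} with $d=1$ on an open set, and hence on $X$ by analyticity. This proves (b).

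For (c), recall that $X$ is projective. Choose a dense Zariski open set $X^0$ on which $L$ and $T^*X$ are algebraically trivial, and let $\overline X$ be the conjugate variety. The map
$$
\Psi(y,\bar x):=\Big(y,\frac{\partial_yp(y,\bar x)}{p(y,\bar x)}\Big)
$$
is a morphism from $\{p\neq0\}\subset X^0\times\overline X$ to $X^0\times\bC^m$. Both varieties are irreducible of dimension $2m$. Since $\omega>0$, $\Psi$ is locally biholomorphic at the points $(y,\bar y)$. Thus $\Psi$ is generically finite, and over a dense Zariski open set its fibers have exactly $\deg\Psi$ points. The points $\Psi(y,\bar y)$ form a maximally totally real submanifold, which must meet this open set. But $\Psi(y,\bar x)=\Psi(y,\bar y)$ says precisely that $y$ is a critical point of $\tau_x$, and then $x=y$ by (a). Hence $\deg\Psi=1$. For general $y$, the map $\Psi(y,\cdot)$ is therefore birational from $\overline X$ to $\bC^m$, and $X$ is rational. \qed

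\medskip
\noindent{\it Proof of Theorems $\ref{T:Berg}$ and $\ref{T:Sz}$.} By Proposition \ref{P:W}, a log term that vanishes to infinite order on a nonempty open subset of $M$ is extendable. If it is extendable, then Proposition \ref{P:adm} and the preceding proof give conclusion (b) for $\mathcal O(1)\to\bP^m$. This says that $N=p^{1/d}$ is a Hermitian form on $\bC^n$. It is positive definite, so $D$ is a linear image of $\bB^n$ and $\omega$ is Fubini--Study up to an automorphism. The implication (iii)$\implies$(i) is clear.

Finally, a holomorphic embedding of $\bP^m$ into a projective space is given by homogeneous polynomials $P_\alpha$ of a common degree without common zeros. The corresponding metric on $\mathcal O(1)$ has $p=\sum|P_\alpha|^2$, up to a constant factor. This proves the last assertion of Theorem \ref{T:Sz}. \qed

\medskip
\noindent{\it Proof of Corollary $\ref{C:link}$.} Let $\delta=\deg P$ and $X=\{P=0\}\subset\bP^n$. After blowing up the origin, the domain is the disk bundle over $X$ with $p(y,\bar x)=y\cdot\bar x$. Thus $U_x$ is the complement in $X$ of the hyperplane $x^\perp$. If $x^\perp$ is transversal to $X$, then $U_x$ has Euler characteristic $1+(-1)^{n-1}(\delta-1)^n\neq1$.

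Assume that there is no log term. By Theorem \ref{T:bundle}(a), $x^\perp$ is then tangent to $X$ for every $x\in X$. The conjugate hypersurface $\overline X$ is therefore contained in the irreducible dual variety $X^\vee$, and hence equals it. Since $\deg X^\vee=\delta(\delta-1)^{n-1}$, we get $\delta=2$. In suitable unitary coordinates $P=\sum c_jz_j^2$ with $c_j>0$. Then $X^\vee=\{\sum z_j^2/c_j=0\}$, so all $c_j$ are equal.

Conversely, if $P=\sum z_j^2$, then the real orthogonal group acts transitively on $X$, preserving the metric. Hence $\beta_k$ is a constant multiple of $h^0(K_X\otimes L^k)\,\mu_0$, which is a polynomial in $k$ for large $k$. The proof of Proposition \ref{P:W} shows that there is no log term. \qed

\medskip
\noindent{\it Proof of Corollary $\ref{C:div}$.} Take case (S) with the natural surface element, so that $a_j=\mu_j/\mu_0$ up to the normalization of $\omega$. By \cite{RSV20}, the $a_j$ extend holomorphically to a fixed neighborhood of $X$ in its complexification, where $|a_j|\leq C^{j+1}j!$. If the conclusion fails, then $(\sup_X|a_j|/j!)^{1/j}\to0$. By the two constants theorem, the same holds uniformly on a smaller complex neighborhood of $X$. The series $\sum a_js^j/j!$ then converges there for all $s\in\bC$. By the proof of Proposition \ref{P:W}, the log term is extendable. This contradicts Theorem \ref{T:Sz} or Theorem \ref{T:bundle}(c). \qed

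\begin{remark}
For fixed $n$ and $d$, a finite order of vanishing suffices in Theorem \ref{T:Berg}(i). Indeed, by \eqref{BBS} each $\mu_j$ depends rationally on the coefficients of $p$, so the condition $\mu_j\equiv0$ is a system of polynomial equations in them. By Hilbert's basis theorem, finitely many of these systems, for $j>\kappa$, imply all the others. For $n=2$, the vanishing of $\psi_B|_M$ is already enough, by \cite{E18}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A68} M. Artin, On the solutions of analytic equations, {\it Invent. Math.} 5 (1968).

\bibitem{BBS08} R. Berman, B. Berndtsson and J. Sj\"ostrand, A direct approach to Bergman kernel asymptotics for positive line bundles, {\it Ark. Mat.} 46 (2008).

\bibitem{BM88} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES} 67 (1988).

\bibitem{BdM88} L. Boutet de Monvel, Le noyau de Bergman en dimension 2, {\it S\'em. \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 1987--88.

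\bibitem{BS76} L. Boutet de Monvel and J. Sj\"ostrand, Sur la singularit\'e des noyaux de Bergman et de Szeg\H o, {\it Ast\'erisque} 34--35 (1976).

\bibitem{C53} E. Calabi, Isometric imbedding of complex manifolds, {\it Ann. of Math.} 58 (1953).

\bibitem{C99} D. Catlin, The Bergman kernel and a theorem of Tian, in {\it Analysis and geometry in several complex variables}, Birkh\"auser, 1999.

\bibitem{CE19} S. Curry and P. Ebenfelt, Bounded strictly pseudoconvex domains in $\bC^2$ with obstruction flat boundary I, II, arXiv:1803.09053, arXiv:1810.05362.

\bibitem{E18} P. Ebenfelt, The log term in the Bergman and Szeg\H o kernels in strictly pseudoconvex domains in $\bC^2$, {\it Doc. Math.} 23 (2018).

\bibitem{EXX26} P. Ebenfelt, M. Xiao and H. Xu, Szeg\H o kernels and logarithmic flatness of K\"ahler metrics, arXiv:2611.27099.

\bibitem{EZ10} M. Engli\v s and G. Zhang, Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces, {\it Math. Z.} 264 (2010).

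\bibitem{F74} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, {\it Invent. Math.} 26 (1974).

\bibitem{FK72} G. B. Folland and J. J. Kohn, {\it The Neumann problem for the Cauchy--Riemann complex}, Princeton University Press, 1972.

\bibitem{G87} C. R. Graham, Scalar boundary invariants and the Bergman kernel, in {\it Complex analysis II}, Lecture Notes in Math. 1276, Springer, 1987.

\bibitem{GKLS26} J. Gregorovi\v c, I. Kossovskiy, S.-Y. Li and K. Shi, Strong Ramadanov conjecture for real ellipsoids in $\bC^2$: two approaches, arXiv:2607.23185.

\bibitem{H93} K. Hirachi, The second variation of the Bergman kernel of ellipsoids, {\it Osaka J. Math.} 30 (1993).

\bibitem{HKN93} K. Hirachi, G. Komatsu and N. Nakazawa, Two methods of determining local invariants in the Szeg\H o kernel, in {\it Complex geometry}, Dekker, 1993.

\bibitem{KS01} A. Karabegov and M. Schlichenmaier, Identification of Berezin--Toeplitz deformation quantization, {\it J. Reine Angew. Math.} 540 (2001).

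\bibitem{K77} M. Kashiwara, Analyse micro-locale du noyau de Bergman, {\it S\'em. Goulaouic--Schwartz}, \'Ecole Polytechnique, 1976--77.

\bibitem{LPZ26} A. Loi, M. Palmieri and F. Zuddas, The Szeg\H o log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces, arXiv:2611.12708.

\bibitem{LS26} Z. Lu and Y. Shi, Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces, arXiv:2611.14507.

\bibitem{LT04} Z. Lu and G. Tian, The log term of the Szeg\H o kernel, {\it Duke Math. J.} 125 (2004).

\bibitem{N94} N. Nakazawa, Asymptotic expansion of the Bergman kernel for strictly pseudoconvex complete Reinhardt domains in $\bC^2$, {\it Osaka J. Math.} 31 (1994).

\bibitem{PS26} M. Palmieri and W.-C. Shen, Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds, arXiv:2611.21343.

\bibitem{R81} I. P. Ramadanov, A characterization of the balls in $\bC^n$ by means of the Bergman kernel, {\it C. R. Acad. Bulgare Sci.} 34 (1981).

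\bibitem{RSV20} O. Rouby, J. Sj\"ostrand and S. V\~u Ng\d oc, Analytic Bergman operators in the semiclassical limit, {\it Duke Math. J.} 169 (2020).

\bibitem{S82} M. Sakai, {\it Quadrature domains}, Lecture Notes in Math. 934, Springer, 1982.

\bibitem{T90} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, {\it J. Differential Geom.} 32 (1990).

\bibitem{U14} D. Uccheddu, A note on a conjecture of Zhiqin Lu and Gang Tian, {\it Riv. Mat. Univ. Parma} 5 (2014).

\bibitem{Z98} S. Zelditch, Szeg\H o kernels and a theorem of Tian, {\it Internat. Math. Res. Notices} (1998), no. 6.

\end{thebibliography}

\end{document}
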